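\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\harm}{\mathfrak{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rmRe}{\operatorname{Re}}
\newcommand{\rmIm}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\qv}[1]{\langle #1\rangle}

\title[A short proof of the radial multiple SLE/GFF coupling]{A short proof of the coupling theorem for radial multiple SLE and Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

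\begin{document}

\begin{abstract}
Schramm--Loewner evolution (SLE) can be coupled with Gaussian free field (GFF) so that cutting the domain along the curve preserves the law of the field.
Katori, Koshida, Soukejima and Suzuki proved that a radial Loewner chain with $N$ driving processes has this property exactly when it is driven by circular Dyson Brownian motions, and that the property also fixes the parameters of the field.

We give a short proof of both directions of this theorem, for every $N$ and every $\kappa>0$.
The first $2N+1$ Taylor coefficients at the origin of the conditional mean of the field form a martingale.
One matrix inversion turns this martingale into the drift, the covariance and all three parameters at once.

We also give a short derivation of the second result of the same authors, the explicit solution of the equations for the hydrodynamic limit.
\end{abstract}

\maketitle
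\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection*{Schramm--Loewner evolution and Gaussian free field}
Schramm--Loewner evolution (SLE)~\cite{Sch} is a Loewner chain driven by a Brownian motion of speed $\kappa$.
Its coupling with Gaussian free field (GFF) goes back to Schramm and Sheffield~\cite{SS} and Dub\'edat~\cite{Dub}.
One runs the chain up to a stopping time, and then samples a GFF with suitable boundary values in the remaining domain.
The law of the result does not depend on the stopping time.

\subsubsection*{Multiple SLE and Dyson Brownian motions}
When several curves grow at once, one has to decide how their driving processes interact.
Cardy~\cite{Car} proposed the circular Dyson Brownian motions for the radial case, and Healey and Lawler~\cite{HL} obtained them from Brownian loop measures.
In the chordal case, Katori and Koshida~\cite{KK} showed that coupling with GFF singles out the Dyson Brownian motions.
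The radial counterpart is the first main theorem of Katori, Koshida, Soukejima and Suzuki~\cite{KKSS}, and it is the main subject of this paper.

\subsubsection*{Hydrodynamic limit}
As the number of curves grows, the rescaled radial chain approaches a deterministic one governed by a complex Burgers equation~\cite{CL,HS}.
The second part of~\cite{KKSS} solves the limit equations when all curves start from one point, following the chordal solution of Hotta and Katori~\cite{HK}.

\subsection{Radial multiple SLE}
Let $\bD$ be the unit disk, and put
\[
H(w,x)=\frac{x+w}{x-w},\qquad k(y)=\frac{y}{(1-y)^2}.
\]
We work with a filtration $(\cF_t)_{t\ge0}$ satisfying the usual conditions.
Let $\Theta^1,\dots,\Theta^N$ be continuous adapted real processes such that the points $X^j_t=e^{\ii\Theta^j_t}$ start from fixed distinct positions.
Let $T\in(0,\infty]$ be the first time at which two of these points meet.
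Nothing else is assumed; in particular, the $\Theta^j$ need not be semimartingales.

The \emph{radial multiple SLE} driven by $X^1,\dots,X^N$ is the solution of
\begin{equation}\label{eq:loewner}
\partial_t g_t(z)=g_t(z)\sum_{j=1}^N H(g_t(z),X^j_t),\qquad g_0(z)=z\in\bD .
\end{equation}
Let $\bD_t$ be the set of $z$ for which the solution exists in $\bD$ throughout $[0,t]$.
Then $g_t\colon\bD_t\to\bD$ is a conformal bijection with $g_t(0)=0$ and $g_t'(0)=e^{Nt}$.
For $t<T$ we set
\[
b^j_t=2\sum_{l\ne j}\cot\frac{\Theta^j_t-\Theta^l_t}{2},\qquad
V^j_t=\Theta^j_t-\Theta^j_0-\int_0^t b^j_s\,ds .
\]

\begin{defn}
The driving processes are \emph{circular $8/\kappa$-Dyson Brownian motions} if $d\Theta^j_t=\sqrt\kappa\,dB^j_t+b^j_t\,dt$ on $[0,T)$, for an $N$-dimensional standard Brownian motion $B$.
\end{defn}

As usual, $B$ is a Brownian motion for the filtration, and it may live on an enlarged space if $T$ can be finite.
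By L\'evy's characterization, the definition says that
\begin{equation}\label{eq:dyson}
V^1,\dots,V^N\text{ are local martingales on }[0,T)\text{ with }\qv{V^j,V^l}_t=\kappa\,\delta_{jl}\,t .
\end{equation}

\subsection{Summary of the results}
Our main purpose is to give a simple proof of the following theorem.
Its precise form is Theorem~\ref{thm:main} below, which is \cite[Theorem 3.4]{KKSS}.

\begin{thm}\label{thm:sketch}
For every $\kappa>0$, coupling with the GFF of parameter $\kappa$ characterizes the circular $8/\kappa$-Dyson Brownian motions among all continuous driving processes of radial multiple SLE.
\end{thm}

We also treat the hydrodynamic limit from a single source.
It is the solution $g^\infty_t\colon\bD^\infty_t\to\bD$ of
\begin{equation}\label{eq:limit}
\partial_t g^\infty_t(z)=g^\infty_t(z)\,M_t(g^\infty_t(z)),\qquad g^\infty_0(z)=z,
\end{equation}
where $M_t$ is holomorphic on $\bD$ with $\rmRe M_t>0$ and $M_t(0)=1$, and
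\begin{equation}\label{eq:burgers}
\partial_tM_t(w)+2wM_t(w)M_t'(w)=0,\qquad M_0(w)=\frac{1+w}{1-w}.
\end{equation}
The convergence of $g_{t/N}$ to $g^\infty_t$ is due to Hotta and Schlei{\ss}inger~\cite{HS}.
It is quoted in~\cite{KKSS}, and we do not reprove it either; the theorem below concerns the solution of \eqref{eq:limit}--\eqref{eq:burgers}.

For $t>0$, let $x_t^{\max}>0$ solve $\frac x2\tanh\frac x2=t$.
Let $x_t^{\min}>0$ solve $\frac x2\coth\frac x2=t$ if $t>1$, and put $x_t^{\min}=0$ if $t\le1$.
For $x\in[x_t^{\min},x_t^{\max}]$ define
\begin{gather*}
u(x)=\frac{x}{\sinh x},\qquad \psi_t(x)=\frac12\arccos\Big(\frac{x}{2t}\sinh x-\cosh x\Big),\\
\Phi_t(x)=2\arcsinh\bigg[-\sqrt{\frac{te^{-t}}{u(x)}}\exp\Big(-\ii\psi_t(x)-\frac{u(x)}2e^{2\ii\psi_t(x)}\Big)\bigg].
\end{gather*}
We use the principal branch of $\arcsinh$, with values on the cut taken from the left.
Let $\gamma_t$ consist of the points $e^{\Phi_t(x)}$ and their complex conjugates.
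Let $W_0$ be the principal branch of the Lambert function on $\bC\setminus(-\infty,-1/e]$.

\begin{thm}[{\cite[Theorems 1.5 and 1.7]{KKSS}}]\label{thm:hydro}
For $t>0$ and $z\in\bD^\infty_t$,
\begin{equation}\label{eq:explicit}
g^\infty_t(z)=\frac{m-1}{m+1}\,e^{2tm},\qquad m=\sqrt{1+W_0\big(4te^{-t}k(z)\big)/t}\,.
\end{equation}
Moreover, $\bD^\infty_t$ is the component of $0$ in $\bD\setminus\gamma_t$.
\end{thm}

The form of \eqref{eq:explicit} given in~\cite{KKSS} follows from $\frac{m-1}{m+1}=1+\frac{2(1-m)}{m^2-1}$.

\subsection{Discussion}

\subsubsection*{What is simplified}
To our knowledge, the only earlier proof of the ``only if'' direction in the radial setting is that of~\cite{KKSS}.
It obtains pointwise martingales from the domain Markov property of the GFF and a limit over shrinking open sets.
It then applies the implicit function theorem at generic points, and decomposes each $\Theta^j$ into an unknown martingale and an unknown drift.
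These unknowns are found in three rounds: from double poles, from simple poles, and from the Green's function.

We work instead with one finite-dimensional martingale, made of Taylor coefficients at the origin.
It comes directly from the first two moments of the field, with no use of the domain Markov property or of generic points.
It is related to the driving processes by a matrix of full rank, and inverting this matrix replaces all three rounds.
We never decompose $\Theta^j$, so we never have to ask whether its drift or quadratic variation is absolutely continuous.
The computations shrink as well: written with the Koebe function $k$, both It\^o's formula and the variation of the Green's function come down to the addition formula for the cotangent.

\subsubsection*{Relation to other work}
The harmonic function we use, and the plan of first showing that the driving processes are semimartingales, are taken from~\cite{KKSS}.
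The ``if'' direction follows the exponential martingale argument of~\cite{SS,Dub,MS}.
That direction was found independently in~\cite{BLLP} for $\kappa\in(0,4)$; see also~\cite{IK,MS4} for a single radial curve.
The role of Hadamard's formula in such couplings is explained in~\cite{IK}.
Reading a single driving process from the expansion of a martingale observable is a standard step in proofs of convergence to SLE~\cite{LSW,CDHKS}.
Symmetric polynomials serve as coordinates for interacting particles in~\cite{GM}, and for multiple Loewner chains in~\cite{AHMM}.

In Section~\ref{sec:hydro}, the region $R_t$ is, up to a M\"obius map, the one studied by Biane~\cite{Bia}.
The conservation law \eqref{eq:conserved} is equivalent to an identity obtained in~\cite{KKSS} by variation of constants, and the use of the Lambert function comes from~\cite{HK}.
Our contribution there is only a shorter route.

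\subsection*{Organization of the paper}
Section~\ref{sec:gff} recalls the GFF and the variation of its covariance.
Section~\ref{sec:coupling} states and proves the coupling theorem.
Section~\ref{sec:hydro}, which can be read independently, proves Theorem~\ref{thm:hydro}.

\section{Gaussian free field}\label{sec:gff}

\subsection{Definition}
We write $(\cdot,\cdot)$ for the pairing with respect to area measure; test functions are real.
The Green's function of $\bD_t$ is
\[
G_t(z,w)=G(g_t(z),g_t(w)),\qquad G(a,b)=\log\Big|\frac{1-a\bar b}{a-b}\Big| .
\]
The \emph{zero-boundary GFF} on $\bD_t$ is the random distribution $\Gamma_{\bD_t}$ such that, for each $f\in C_0^\infty(\bD_t)$, the variable $(\Gamma_{\bD_t},f)$ is centered Gaussian with variance
\[
E_t(f)=\iint f(z)\,G_t(z,w)\,f(w)\,d^2z\,d^2w\ \ge0 .
\]
We need no other property of the field.

\subsection{Variation of the Green's function}
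Both computations in the proof rest on the elementary identities
\begin{gather}
y\,\partial_y\log k(y)=H(y,1),\qquad y\,\partial_yH(y,1)=\tfrac12\big(H(y,1)^2-1\big),\label{eq:koebe}\\
H(a,b)H(a,c)=1+H(b,c)\big(H(a,b)-H(a,c)\big).\label{eq:addition}
\end{gather}
The last one is the addition formula for the cotangent.
Note also that $H(w,x)=H(w/x,1)=-H(x,w)$.
We write
\[
H^j_t(z)=H(g_t(z),X^j_t)=P^j_t(z)+\ii Q^j_t(z),
\]
with $P^j_t$ and $Q^j_t$ real, and we omit arguments when they are clear.

\begin{lem}[Hadamard's formula]\label{lem:hadamard}
For $f\in C_0^\infty(\bD_t)$,
\[
E_0(f)-E_t(f)=\sum_j\int_0^t(P^j_s,f)^2\,ds .
\]
\end{lem}

\begin{proof}
Let $z,w$ be distinct and nonzero, and put $a=g_t(z)$, $b=g_t(w)$.
By \eqref{eq:loewner}, \eqref{eq:koebe} and \eqref{eq:addition},
\[
\partial_t\log k(a/b)=H(a,b)\sum_j\big(H^j(z)-H^j(w)\big)=\sum_j\big(1-H^j(z)H^j(w)\big).
\]
The reflected point $b^*=1/\bar b$ solves the same differential equation as $b$, and $H(b^*,X^j)=-\overline{H^j(w)}$.
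Hence $\partial_t\log k(a/b^*)=\sum_j\big(1+H^j(z)\overline{H^j(w)}\big)$.
Since $G(a,b)=\frac12\log|k(a/b)/k(a/b^*)|$, we get $\partial_tG_t(z,w)=-\sum_jP^j(z)P^j(w)$.
Integrate in time and against $f(z)f(w)$.
\end{proof}

\section{Coupling}\label{sec:coupling}

\subsection{Statement}
Fix $\kappa>0$ and $\xi,\chi,\zeta\in\bR$.
For $z\in\bD_t$ put
\[
\harm_t(z)=-\frac2{\sqrt\kappa}\sum_{j=1}^N\arg\big(g_t(z)-X^j_t\big)+\xi\arg g_t(z)-\chi\arg g_t'(z)+\zeta\sum_{j=1}^N\Theta^j_t .
\]
The arguments are given any bounded measurable determination at $t=0$ and are continued in $t$.
The difference
\[
Y_t=\harm_t-\harm_0
\]
does not depend on this choice.
It is single valued and harmonic on all of $\bD_t$, origin included, because $g_t(z)/z$ is holomorphic and has no zeros.

For open $U\subset\bD$, let $\tau_U=\sup\{t\ge0: U\subset\bD_t\}\wedge T$.
For a stopping time $\tau\le\tau_U$, let
\[
h_{U,\tau}=(\Gamma_{\bD_\tau}+\harm_\tau)|_U ,
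\]
where $\Gamma_{\bD_\tau}$ is a zero-boundary GFF on $\bD_\tau$ conditionally on $\cF_\tau$.
In other words, for $f\in C_0^\infty(U)$ and given $\cF_\tau$,
\begin{equation}\label{eq:gaussian}
(h_{U,\tau}-\harm_0,f)\text{ is Gaussian with mean }(Y_\tau,f)\text{ and variance }E_\tau(f).
\end{equation}

\begin{thm}\label{thm:main}
The following two conditions are equivalent.
\begin{enumerate}
\item The fields $h_{U,\tau}$ and $h_{U,0}$ have the same law for every open $U\subset\bD$ and every stopping time $\tau$ with $\tau\le\tau_U$ almost surely.
\item The driving processes are circular $8/\kappa$-Dyson Brownian motions, and
\[
\xi=\frac{N+2}{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad \zeta=\frac1{\sqrt\kappa}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:endpoint}
On the event $\{\tau=\tau_U\}$, it can happen that $\tau=\infty$ or that part of $U$ is swallowed at time $\tau$.
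The mean and variance in \eqref{eq:gaussian} are then read as limits as $t\uparrow\tau$.
We show that these limits exist under (2), and we use no such times to deduce (2) from (1).
So the theorem holds whether or not they are admitted.
\end{rem}

We replace $\xi,\chi,\zeta$ by
\[
\alpha=\sqrt\kappa\,(\xi-\chi)-N,\qquad \lambda=4-2\sqrt\kappa\,\chi,\qquad \nu=\sqrt\kappa\,\zeta-1 .
\]
The three equalities in (2) become $\alpha=0$, $\lambda=\kappa$, $\nu=0$.
Since $\arg k(g/e^{\ii\theta})=\arg g-2\arg(g-e^{\ii\theta})+\theta$ modulo $2\pi$, we have $\sqrt\kappa\,Y_t=\rmIm(F_t-F_0)$, where
\begin{equation}\label{eq:F}
F_t=\sum_j\log k\big(g_t/X^j_t\big)+\Big(\frac\lambda2-2\Big)\log\frac{g_t'}{g_t}+\alpha\log g_t+\ii\nu\sum_j\Theta^j_t .
\end{equation}
With the logarithms continued in $t$, the function $F_t-F_0$ is holomorphic on $\bD_t$.

For localization we use the stopping times
\[
T_L=L\wedge\inf\Big\{t:\min_{j\ne l}|X^j_t-X^l_t|\le1/L\Big\},
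\]
which increase to $T$ as $L\to\infty$.

\subsection{It\^o's formula}
One formula serves both directions.

\begin{lem}\label{lem:ito}
If $\Theta$ is a semimartingale on $[0,T)$, then, as long as $t<T$ and $z\in\bD_t$,
\begin{equation}\label{eq:ito}
\sqrt\kappa\,dY=-\sum_jP^j\,dV^j+\sum_jQ^j\,d(\alpha t)+\sum_jP^jQ^j\,d\,\frac{\lambda t-\qv{V^j}}2+d\Big(\nu\sum_jV^j\Big).
\end{equation}
\end{lem}

\begin{proof}
By continuity we may take $z\ne0$.
Put $S=\sum_jH^j$, so that $d\log g=S\,dt$.
By \eqref{eq:koebe},
\begin{align*}
d\log k(g/X^j)&=H^j\,(S\,dt-\ii\,d\Theta^j)-\tfrac14\big((H^j)^2-1\big)\,d\qv{V^j},\\
d\log(g'/g)&=\tfrac12\sum_j\big((H^j)^2-1\big)\,dt .
\end{align*}
By \eqref{eq:addition}, $H^jH^l=1+\ii\cot\big(\frac{\Theta^j-\Theta^l}2\big)(H^j-H^l)$ for $j\ne l$.
Summing over pairs gives
\[
S^2=N^2+\sum_j\big((H^j)^2-1\big)+\ii\sum_jb^jH^j .
\]
Insert these three formulas in \eqref{eq:F} and use $\sum_jb^j=0$:
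\[
dF=-\ii\sum_j(H^j-\nu)\,dV^j+\tfrac14\sum_j\big((H^j)^2-1\big)\,d\big(\lambda t-\qv{V^j}\big)+(\alpha S+N^2)\,dt .
\]
The imaginary part is \eqref{eq:ito}.
\end{proof}

We may pair \eqref{eq:ito} with a test function $f$ up to the time
\[
\sigma_L=T_L\wedge\inf\Big\{t:\max_{\supp f}|g_t|\ge1-1/L\Big\}.
\]
Indeed, the integrands are bounded until then, so the stochastic Fubini theorem~\cite[Theorem IV.64]{Pro} applies.

\subsection{From Dyson Brownian motions to the coupling}

\begin{proof}[Proof that (2) implies (1)]
Under (2), the last three terms of \eqref{eq:ito} vanish.
Let $f\in C_0^\infty(U)$.
Stopped at $\sigma_L$, the process $(Y_t,f)$ is then a martingale, and by \eqref{eq:dyson} and Lemma~\ref{lem:hadamard} its quadratic variation is $E_0(f)-E_t(f)$.
Hence $\exp\big(\ii(Y_t,f)-\frac12E_t(f)\big)$, stopped at $\sigma_L$, is a martingale of modulus at most $1$.

We have $\lim_L\sigma_L\ge\tau_U$.
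The quadratic variation is bounded by $E_0(f)$, so $(Y_t,f)$ and $E_t(f)$ have limits as $t\uparrow\tau_U$.
Apply optional stopping at $\tau\wedge\sigma_L$ and let $L\to\infty$.
With \eqref{eq:gaussian}, this gives
\[
\bE\,e^{\ii(h_{U,\tau}-\harm_0,f)}=\bE\,e^{\ii(Y_\tau,f)-E_\tau(f)/2}=e^{-E_0(f)/2}.
\]
Thus $h_{U,\tau}$ and $h_{U,0}$ have the same characteristic functional.
\end{proof}

\subsection{From the coupling to Dyson Brownian motions}
For a harmonic function $v=\rmIm\sum_{n\ge0}c_nz^n$ near the origin, define
\[
Jv=(\rmIm c_0,\,c_1,\dots,c_{2N})\in\bR\times\bC^{2N}=\bR^{4N+1}.
\]
Let $A_t$ be the $(4N+1)\times(3N+1)$ matrix whose columns are obtained by applying $J$ to the integrands in \eqref{eq:ito}, namely to
\[
P^1_t,\dots,P^N_t,\qquad Q^1_t,\dots,Q^N_t,\qquad P^1_tQ^1_t,\dots,P^N_tQ^N_t,\qquad 1 .
\]
It is continuous in $t$ and adapted.

\begin{lem}\label{lem:rank}
For $t<T$, the columns of $A_t$ are linearly independent.
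\end{lem}

\begin{proof}
A real linear combination of the listed functions has the form $\rmIm R\circ g_t$, where
\[
R(w)=\sum_j\big(a_jH(w,X^j_t)^2+a_j'H(w,X^j_t)\big)+\ii a_0,\qquad a_0,a_j\in\bR,\quad a_j'\in\bC .
\]
Suppose that $J$ annihilates it.
Then $\rmIm R(0)=0$, and $R-R(0)$ vanishes to order at least $2N+1$ at $0$, because $g_t(0)=0\ne g_t'(0)$.
But $R-R(0)$ is a polynomial of degree at most $2N$ divided by $\prod_j(X^j_t-w)^2$.
So $R$ is a real constant.
The points $X^j_t$ are distinct, so the absence of poles gives $a_j=a_j'=0$, and then $a_0=0$.
\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Fix $L$ large enough that $T_L>0$, and stop all processes at $T_L$.
While $|g_t|\le\frac12$ we have $\partial_t\log|g_t|\le3N$.
So $|g_t|\le\frac12$ on the disk $U=\{|z|<\frac12e^{-3NL}\}$ for all $t\le L$, and $T_L\le\tau_U$.
We use (1) for this disk only.

\smallskip
\emph{Step 1: $JY$ is a martingale.}
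Let $f\in C_0^\infty(U)$, and let $\tau\le T_L$ be a stopping time.
By (1), the variable in \eqref{eq:gaussian} has mean $0$ and second moment $E_0(f)$.
Conditioning on $\cF_\tau$ gives
\[
\bE\,(Y_\tau,f)=0,\qquad \bE\big[(Y_\tau,f)^2+E_\tau(f)\big]=E_0(f),
\]
and both variables are integrable.
A continuous adapted process with the same finite mean at all bounded stopping times is a martingale~\cite[Proposition II.3.5]{RY}.
Hence $(Y_t,f)$ is a martingale with quadratic variation $E_0(f)-E_t(f)$.

On functions harmonic in $U$, each real coordinate of $J$ is the pairing with a test function in $C_0^\infty(U)$: in polar coordinates, take a radial bump function times $\cos n\theta$ or $\sin n\theta$.
So $JY$ is a continuous martingale.
By Lemma~\ref{lem:hadamard} and polarization, its covariation matrix satisfies
\begin{equation}\label{eq:bracket}
d\qv{JY}=\sum_j(JP^j)(JP^j)^{\top}dt=A\,\Pi\,A^{\top}dt ,
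\end{equation}
where $\Pi$ is the projection of $\bR^{3N+1}$ onto its first $N$ coordinates.

\smallskip
\emph{Step 2: $\Theta$ is a semimartingale.}
Put $s_n=\sum_j(X^j)^{-n}$.
Then
\[
-2\sum_j\log\big(1-g_t(z)/X^j_t\big)=\sum_{n\ge1}\frac2n\,s_n(t)\,g_t(z)^n .
\]
By \eqref{eq:F}, $F_t-F_0$ differs from this series by a linear combination of $\log(g_t(z)/z)$ and $\log g_t'(z)$, a function of $t$ alone, and a deterministic function of $z$ alone.
The Taylor coefficients of $g_t$ and of these two logarithms are adapted and $C^1$ in $t$.
So, for $1\le n\le N$, the coefficient of $z^n$ in $F_t-F_0$ is
\[
\frac2n\,e^{nNt}s_n(t)+\big(\text{a combination of }1,s_1,\dots,s_{n-1}\text{ with adapted }C^1\text{ coefficients}\big).
\]
It is a martingale by Step 1.
By induction, $s_1,\dots,s_N$ are semimartingales.

The power sum map $(y_j)_{j\le N}\mapsto(\sum_jy_j^n)_{n\le N}$ on $\bC^N$ has Jacobian $N!\prod_{j<l}(y_l-y_j)$.
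So, near any configuration of distinct points, the angles are smooth functions of $s_1,\dots,s_N$.
Up to $T_L$, the configuration stays in a compact set covered by finitely many such charts.
Choose $\delta>0$ so that each closed $\delta$-ball centered in this set lies in one chart, and choose a new chart each time $X$ has moved by $\delta$.
By continuity this happens finitely often, and It\^o's formula in each chart shows that $\Theta$ is a semimartingale.

\smallskip
\emph{Step 3: inversion.}
We may now apply $J$ to \eqref{eq:ito}.
This gives $\sqrt\kappa\,d(JY)=A\,dZ$, where $Z$ is the vector of integrators,
\[
Z_t=\Big(\,(-V^j_t)_{j\le N},\ \ (\alpha t)_{j\le N},\ \ \big(\tfrac12(\lambda t-\qv{V^j}_t)\big)_{j\le N},\ \ \nu\textstyle\sum_jV^j_t\,\Big).
\]
By Lemma~\ref{lem:rank}, $A$ has the continuous adapted left inverse $A^+=(A^\top A)^{-1}A^\top$.
Thus $dZ=\sqrt\kappa\,A^+d(JY)$.
By Step 1, $Z$ is a local martingale, and by \eqref{eq:bracket},
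\[
d\qv{Z}=\kappa\,\Pi\,dt .
\]
For the first $N$ coordinates this is \eqref{eq:dyson} up to time $T_L$.
The other coordinates start from $0$ and have no quadratic variation, so they vanish:
\[
\alpha t=0,\qquad(\lambda-\kappa)t=0,\qquad\nu\sum_jV^j_t=0\qquad(t\le T_L).
\]
Since $T_L>0$ and $\qv{\sum_jV^j}_t=N\kappa t$, we conclude that $\alpha=0$, $\lambda=\kappa$ and $\nu=0$.
Letting $L\to\infty$ gives (2).
\end{proof}

This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:sketch}.

\begin{rem}
The proof uses much less than (1).
For each $L$, it needs only the means and covariances of $4N+1$ pairings of the field with test functions supported near the origin.
\end{rem}

\section{Hydrodynamic limit}\label{sec:hydro}
We prove Theorem~\ref{thm:hydro} by using the value $m=M_t(g^\infty_t(z))$ as a coordinate.
Fix $t>0$, and write
\[
m=p+\ii q,\qquad x=2tp,\qquad\omega=t(m^2-1).
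\]

\subsection{Solution of the Burgers equation}
Let $\Omega_t(m)=\frac{m-1}{m+1}e^{2tm}$ and $R_t=\{m:p>0,\ |\Omega_t(m)|<1\}$.
From $|m\pm1|^2=|m|^2+1\pm2p$ we see that, for $p>0$,
\begin{equation}\label{eq:region}
m\in R_t\iff|m|^2+1<\frac xt\coth x\iff q^2<\Big(\coth\frac x2-p\Big)\Big(p-\tanh\frac x2\Big).
\end{equation}
The last product is positive exactly when $x^{\min}_t<x<x^{\max}_t$.
So $R_t$ is a bounded connected region between two graphs, and it contains $1$.
Its boundary consists of the curve $C_t$ on which equality holds in \eqref{eq:region}, with $x\in[x^{\min}_t,x^{\max}_t]$, and of the segment $\{\ii q:1+q^2\le1/t\}$, which is empty for $t>1$.

We have $|\omega|^2=t^2(|m|^2+1)^2-x^2$ and $\rmRe\omega=x^2/(2t)-t(|m|^2+1)$.
Hence
\begin{equation}\label{eq:omega}
|\omega|<u(x)<1\ \text{ on }R_t,\qquad\omega=u(x)e^{\pm2\ii\psi_t(x)}\ \text{ on }C_t .
\end{equation}

\begin{lem}\label{lem:inverse}
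The map $M_t$ is a bijection from $\bD$ onto $R_t$, with inverse $\Omega_t$.
\end{lem}

\begin{proof}
By \eqref{eq:burgers}, $M_s(w_s)$ is constant along solutions of $\dot w_s=2w_sM_s(w_s)$.
For small $w_0$ this gives $w_t=w_0e^{2tM_0(w_0)}$, so $M_t(\Omega_t(m))=m$ for $m$ near $1$.
By the identity theorem, $M_t\circ\Omega_t$ is the identity on $R_t$, and $\Omega_t\circ M_t$ is the identity on $\bD$.
\end{proof}

\subsection{Solution for the Loewner chain}
Let $z\in\bD^\infty_t\setminus\{0\}$, and put $m_s=M_s(g^\infty_s(z))$ for $s\le t$.
Then $g^\infty_s(z)=\Omega_s(m_s)$.
Take the logarithmic derivative in $s$ and compare with \eqref{eq:limit}:
\[
m_s=\frac{2\dot m_s}{m_s^2-1}+2m_s+2s\dot m_s .
\]
After multiplication by $m_s$, this says that $(m_s^2-1)e^{sm_s^2}$ is constant.
Since $m_0^2-1=4k(z)$, the value $m=m_t$ satisfies
\begin{equation}\label{eq:conserved}
k(z)=K_t(m):=\tfrac14(m^2-1)e^{tm^2},\qquad\text{that is,}\qquad\omega e^\omega=4te^{-t}k(z).
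\end{equation}
This also holds at $z=0$, where $m=1$.

It remains to identify the branch.
If $\omega=re^{\ii\theta}$ with $0<r\le1$, then
\begin{equation}\label{eq:arg}
\arg(\omega e^\omega)=\theta+r\sin\theta\quad\text{increases strictly from $0$ to $\pi$ for }\theta\in[0,\pi].
\end{equation}
So, in $\bD$, the function $\omega e^\omega$ is real only for real $\omega$, and it avoids $(-\infty,-1/e]$.
By the identity theorem, $W_0(\omega e^\omega)=\omega$ on $\bD$.
Now \eqref{eq:omega}, \eqref{eq:conserved} and $\rmRe m>0$ give \eqref{eq:explicit}.

\subsection{Boundary curve of the SLE hull}
The Koebe function maps $\bD$ conformally onto $\bC\setminus(-\infty,-\frac14]$.
By Lemma~\ref{lem:inverse} and \eqref{eq:conserved}, the entire function $K_t$ maps the bounded domain $R_t$ conformally onto $k(\bD^\infty_t)$.
Therefore $\partial k(\bD^\infty_t)=K_t(\partial R_t)$.

On the segment $\{\ii q:1+q^2\le1/t\}$ we have $\log(1+q^2)\ge q^2/(1+q^2)\ge tq^2$, so $K_t(\ii q)\le-\frac14$.
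These values lie outside $k(\bD)$, and hence
\[
\partial\bD^\infty_t\cap\bD=\{z\in\bD:k(z)\in K_t(C_t)\}.
\]

Take $\omega=u(x)e^{2\ii\psi_t(x)}$.
The definition of $\Phi_t$ gives $\sinh^2(\Phi_t(x)/2)=te^{-t}/(\omega e^\omega)$.
Since $4k(e^\Phi)=\sinh^{-2}(\Phi/2)$, it follows from \eqref{eq:omega} that $k(\gamma_t)=K_t(C_t)$.
By \eqref{eq:arg}, the bracket in the definition of $\Phi_t$ has nonpositive real part, so $\gamma_t\subset\overline\bD$.
As $k$ is injective on $\bD$ and maps the unit circle outside $k(\bD)$, we obtain
\[
\partial\bD^\infty_t\cap\bD=\gamma_t\cap\bD .
\]
Thus the connected set $\bD^\infty_t$, which contains $0$, is open and closed in $\bD\setminus\gamma_t$.
This completes the proof of Theorem~\ref{thm:hydro}.\qed

\begin{thebibliography}{CDHKS}

\bibitem[AHMM]{AHMM} S.~Andraus, N.~Hufnagel, J.~Ma{\l}ecki and V.~Margarint, \emph{Symmetric polynomials method for the multiple Loewner chains}, arXiv:2610.26716.

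\bibitem[BLLP]{BLLP} N.~Berestycki, M.~Lis, M.~Liu and E.~Peltola, \emph{Uniform spanning trees and random matrix statistics}, arXiv:2512.20540.

\bibitem[Bia]{Bia} P.~Biane, \emph{Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems}, J. Funct. Anal. 144 (1997), 232--286.

\bibitem[Car]{Car} J.~Cardy, \emph{Stochastic Loewner evolution and Dyson's circular ensembles}, J. Phys. A 36 (2003), L379--L386.

\bibitem[CDHKS]{CDHKS} D.~Chelkak, H.~Duminil-Copin, C.~Hongler, A.~Kemppainen and S.~Smirnov, \emph{Convergence of Ising interfaces to Schramm's SLE curves}, C. R. Math. 352 (2014), 157--161.

\bibitem[CL]{CL} E.~C\'epa and D.~L\'epingle, \emph{Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited}, ESAIM Probab. Stat. 5 (2001), 203--224.

\bibitem[Dub]{Dub} J.~Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. 22 (2009), 995--1054.

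\bibitem[GM]{GM} P.~Graczyk and J.~Ma{\l}ecki, \emph{Strong solutions of non-colliding particle systems}, Electron. J. Probab. 19 (2014), no.~119.

\bibitem[HK]{HK} I.~Hotta and M.~Katori, \emph{Hydrodynamic limit of multiple SLE}, J. Stat. Phys. 171 (2018), 166--188.

\bibitem[HL]{HL} V.~O.~Healey and G.~F.~Lawler, \emph{$N$-sided radial Schramm--Loewner evolution}, Probab. Theory Related Fields 181 (2021), 451--488.

\bibitem[HS]{HS} I.~Hotta and S.~Schlei{\ss}inger, \emph{Limits of radial multiple SLE and a Burgers--Loewner differential equation}, J. Theoret. Probab. 34 (2021), 755--783.

\bibitem[IK]{IK} K.~Izyurov and K.~Kyt\"ol\"a, \emph{Hadamard's formula and couplings of SLEs with free field}, Probab. Theory Related Fields 155 (2013), 35--69.

\bibitem[KK]{KK} M.~Katori and S.~Koshida, \emph{Three phases of multiple SLE driven by non-colliding Dyson's Brownian motions}, J. Phys. A 54 (2021), 325002.

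\bibitem[KKSS]{KKSS} M.~Katori, S.~Koshida, C.~Soukejima and R.~Suzuki, \emph{Coupling of radial multiple SLE with Gaussian free field, and the hydrodynamic limit}, arXiv:2508.13622.

\bibitem[LSW]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner, \emph{Conformal invariance of planar loop-erased random walks and uniform spanning trees}, Ann. Probab. 32 (2004), 939--995.

\bibitem[MS1]{MS} J.~Miller and S.~Sheffield, \emph{Imaginary geometry I: interacting SLEs}, Probab. Theory Related Fields 164 (2016), 553--705.

\bibitem[MS4]{MS4} J.~Miller and S.~Sheffield, \emph{Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees}, Probab. Theory Related Fields 169 (2017), 729--869.

\bibitem[Pro]{Pro} P.~Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem[RY]{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

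\bibitem[Sch]{Sch} O.~Schramm, \emph{Scaling limits of loop-erased random walks and uniform spanning trees}, Israel J. Math. 118 (2000), 221--288.

\bibitem[SS]{SS} O.~Schramm and S.~Sheffield, \emph{A contour line of the continuum Gaussian free field}, Probab. Theory Related Fields 157 (2013), 47--80.

\end{thebibliography}

\end{document}
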